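\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Scattering in a critical Besov space]{A short proof of scattering for the energy subcritical wave equation with data in a critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodson's theorem that the defocusing wave equation on $\R^{1+3}$ with $3<p<5$ is globally well-posed for nonradial data in a critical Besov space, with a scattering norm bounded in terms of the norm of the data. Global existence and scattering both follow from one differential inequality for a modified conformal energy.
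\end{abstract}
\maketitle

\section{Introduction}
This paper concerns real valued solutions on $\R^{1+3}$ of
\begin{equation}\label{nlw}
\Box u+F(u)=0,\qquad u[0]=\phi=(\phi_0,\phi_1),\qquad F(u)=|u|^{p-1}u,\qquad 3<p<5,
\end{equation}
where $\Box=\partial_t^2-\Delta$ and $u[t]=(u(t),u_t(t))$. The scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{\alpha}u(\lambda t,\lambda x),\qquad \alpha=\frac{2}{p-1}\in\Big(\frac12,1\Big),
\end{equation}
takes solutions to solutions and preserves the norm of the data in
\[
\cH=\dot H^{s_c}(\R^3)\times\dot H^{s_c-1}(\R^3),\qquad s_c=\tfrac32-\alpha .
\]
Let $S(t)\phi$ denote the free wave with data $\phi$. Equation \eqref{nlw} is understood in the Duhamel form
\[
u=S(t)\phi-DF(u),\qquad DN(t)=\int_0^tS(t-s)(0,N(s))\,ds .
\]

\begin{theorem}\label{t:local}
For every $\phi\in\cH$, equation \eqref{nlw} has a solution on a maximal open interval $I\ni0$, with $u[\cdot]\in C(I;\cH)$ and with finite Strichartz norms on compact subintervals. If $u\in L^{2(p-1)}(I\times\R^3)$, then $I=\R$.
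\end{theorem}
\begin{proof}
This is the local theory of Lindblad and Sogge \cite{LS}.
\end{proof}

\begin{definition}[Global well-posedness and scattering]
We call \eqref{nlw} globally well-posed for the data $\phi$ if $I=\R$, the solution is unique in $L^{2(p-1)}_{loc}$, and it depends continuously on the data in $\cH$, in the norms of Theorem \ref{t:local}. The solution scatters if there are free waves $u^{\pm}$ with $\|u[t]-u^\pm[t]\|_{\cH}\to0$ as $t\to\pm\infty$.
\end{definition}

For large radial data the long time behavior is known.

\begin{theorem}\label{t:radial}
If $\phi\in\cH$ is radial, then the solution to \eqref{nlw} is global and scatters. This is also true when $p=3$.
\end{theorem}
\begin{proof}
Both statements are due to Dodson \cite{D18a,D18b}.
\end{proof}

Without symmetry, Dodson, Lawrie, Mendelson and Murphy \cite{DLMM} showed that solutions which stay bounded in $\cH$ scatter. No such assumption is needed for data in the Besov space $\cB=B^{s_c+3/2}_{1,1}\times B^{s_c+1/2}_{1,1}$, whose norm is defined using the Littlewood--Paley projections $P_j$ by
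\begin{equation}\label{besov}
\|\phi\|_{\cB}=\sum_{j\in\mathbb Z}\Big(2^{j(3-\alpha)}\|P_j\phi_0\|_{L^1}+2^{j(2-\alpha)}\|P_j\phi_1\|_{L^1}\Big).
\end{equation}
Bernstein's inequality gives $\cB\subset\cH$. This space was used for the radial cubic equation in \cite{D19}. Our purpose is to give a simpler proof of the main theorem of \cite{D21}.

\begin{theorem}[Dodson]\label{t:main}
Let $3<p<5$. For every $\phi\in\cB$, equation \eqref{nlw} is globally well-posed and the solution scatters. There is a finite valued function $f$ such that
\begin{equation}\label{main}
\|u\|_{L^{2(p-1)}_{t,x}(\R\times\R^3)}\le f(p,\|\phi\|_{\cB}).
\end{equation}
\end{theorem}

The proof in \cite{D21}, which is the only one we know of, first obtains global existence from a modified energy. Scattering takes a second energy argument in hyperbolic coordinates, with Littlewood--Paley decompositions in the new time and space variables and a local energy decay estimate. The bound \eqref{main} then comes from the profile decomposition of \cite{R}.

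The proof below works in the original coordinates and has one energy argument, whose error terms are estimated pointwise. It needs no local energy decay and no profile decomposition theorem, and it uses neither Theorem \ref{t:radial} nor any result of \cite{D21,DLMM}. As in \cite{D21}, the function $f$ is not explicit.

\subsection{Outline of the proof}
Write $u=v+w$, where $v[0]$ is smooth and compactly supported and $w$ solves \eqref{nlw} with data of size $\epsilon$ in $\cB$. In Section 2 we show that $|w|\lesssim\epsilon t^{-\alpha}$, and that $w$ is H\"older continuous of order $1-\alpha$ with constant $O(\epsilon/t)$. The remainder solves
\begin{equation}\label{veq}
\Box v+F(v+w)-F(w)=0 .
\end{equation}
The troublesome part of the nonlinearity is $F'(v)w$. It grows too fast in $v$ to be a forcing term. It cannot be put in the potential energy either, since $w$ would then be differentiated.

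By \eqref{scaling}, the amplitude $|v|$ corresponds to the length $|v|^{-1/\alpha}$. At each point we mollify $w$ at this length, put the smooth part in the potential energy, and treat the rest as a forcing term. Both errors have relative size $\epsilon/t$. The conformal energy of $v$ therefore grows at most like $t^{C\epsilon}$, which gives global existence in Section 3. It also gives $\int|v|^{p+1}dx\lesssim t^{-2+C\epsilon}$, and scattering follows in Section 4 from H\"older's inequality. In Section 5 we prove \eqref{main} by induction on the norm \eqref{besov}, using a single weak limit.

Several ingredients are borrowed. The splitting is a form of Bourgain's method \cite{B}, used for wave equations in \cite{KPV,GP} and in \cite{D21}. The decay estimates for $w$ are versions of those in \cite{D21}, and the idea of proving them from Kirchhoff's formula and bounds on spheres is taken from there. The conformal energy goes back to Morawetz \cite{M} and Strauss \cite{S}; Dodson \cite{D22,D23} applied it to the radial conformal equation with critical data. Energies corrected for the term $F'(v)w$ appear in \cite{OP,LM,SX,L,D21}, and the regularity $1-\alpha=\frac{p-3}{p-1}$ is the threshold in \cite{SX,L}. Section 5 is a simple case of concentration compactness \cite{BG,KM}, combined with the Brezis--Lieb argument \cite{BL}. The new ingredient is the amplitude dependent mollification in Lemma \ref{l:G}. It resembles the frequency dependent mollification of coefficients in \cite{CDS}.

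Implicit constants depend only on $p$ unless a subscript says otherwise.

\section{Behavior of small solutions to \eqref{nlw}}
Call $(q,r)$ $s$-admissible if $2<q\le\infty$, $2\le r<\infty$, $\frac1q+\frac1r\le\frac12$ and $\frac1q+\frac3r=\frac32-s$.

\begin{theorem}[Linear estimates]\label{t:str}
Let $0<s\le1$, let $(q,r)$ be $s$-admissible, and let $(\tilde q,\tilde r)$ be $(1-s)$-admissible. On any time interval containing $t_0$,
\begin{equation}\label{str}
\|u\|_{L^q_tL^r_x}+\|u[\cdot]\|_{C_t(\dot H^s\times\dot H^{s-1})}\lesssim_{q,r,\tilde q,\tilde r}\|u[t_0]\|_{\dot H^s\times\dot H^{s-1}}+\|\Box u\|_{L^{\tilde q'}_tL^{\tilde r'}_x},
\end{equation}
and the last norm may be replaced by that of $L^1_t\dot H^{s-1}$. Also,
\begin{equation}\label{disp}
\|e^{it|\nabla|}P_j\varphi\|_{L^\infty}\lesssim2^{3j}(1+2^j|t|)^{-1}\|P_j\varphi\|_{L^1}.
\end{equation}
\end{theorem}
\begin{proof}
These are the Strichartz and dispersive estimates; see \cite{GV,LS,KT}.
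\end{proof}

On a time interval $I$, define the spaces $X=X(I)$ and $Y=Y(I)$ by
\[
\|u\|_X=\|u[\cdot]\|_{C_t\cH}+\|u\|_{L^{2(p-1)}_{t,x}}+\|u\|_{L_t^{2/s_c}L_x^{2/(1-s_c)}},\qquad Y=L_t^{2/(1+s_c)}L_x^{2/(2-s_c)}.
\]
By \eqref{str} and H\"older's inequality,
\begin{equation}\label{XY}
\|u\|_X\lesssim\|u[t_0]\|_{\cH}+\|\Box u\|_Y,\qquad\|Vu\|_Y\le\|V\|_{L^2_{t,x}}\|u\|_X .
\end{equation}

\begin{lemma}[Stability]\label{l:stab}
Let $u$ solve \eqref{nlw} on $I\ni0$, with $u\in X(J)$ for every compact $J\subset I$.
\begin{enumerate}
\item[(a)] If $\|u\|_{L^{2(p-1)}(I\times\R^3)}\le M$, then $\|u\|_{X(I)}\lesssim_M\|u[0]\|_{\cH}$.
\item[(b)] If $\|\tilde u\|_{X(I)}\le M$ and $\delta=\|u[0]-\tilde u[0]\|_{\cH}+\|\Box\tilde u+F(\tilde u)\|_{Y(I)}$ is small enough in terms of $M$, then $\|u-\tilde u\|_{X(I)}\lesssim_M\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|F(u)-F(\tilde u)|\le V|u-\tilde u|$ with $V=p(|u|+|\tilde u|)^{p-1}$. Suppose that $u$ and $\tilde u$ have $L^{2(p-1)}_{t,x}$ norm at most $M+1$ on a compact interval $J\ni0$. Divide $J$ into $O_M(1)$ intervals on which $\|V\|_{L^2_{t,x}}$ is small, and apply \eqref{XY} on each in turn. This gives $\|u-\tilde u\|_{X(J)}\lesssim_M\delta$. Taking $\tilde u=0$ proves (a), and a continuity argument in $J$ proves (b).
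\end{proof}

\begin{remark}\label{r:wp}
Global well-posedness and scattering follow once we have a solution in $X(\R)$. Indeed, $F(u)\in Y(\R)$ gives scattering by \eqref{XY}, and (b) with Theorem \ref{t:local} gives continuous dependence. For uniqueness, let $z$ be the difference of two solutions in $L^{2(p-1)}_{loc}\subset L^4_{loc}$ with the same data. On a truncated backward light cone $\Gamma$, finite propagation speed and \eqref{str} give $\|z\|_{L^4(\Gamma)}\lesssim\|V\|_{L^2(\Gamma)}\|z\|_{L^4(\Gamma)}$. Applying this on successive thin slices of the cone shows that $z=0$.
\end{remark}

We turn to the decay of small solutions. Set
\[
\|w\|_*=\sup_{t>0}t^\alpha\|w(t)\|_{L^\infty}+\|w\|_{L^{1/\alpha}_tL^\infty_x((0,\infty)\times\R^3)}.
\]

\begin{theorem}\label{t:small}
If $\epsilon>0$ is sufficiently small and $\|\phi\|_{\cB}\le\epsilon$, then \eqref{nlw} has a solution $w$ on $[0,\infty)$ with
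\begin{equation}\label{w1}
\|w\|_{X([0,\infty))}+\|w\|_*\lesssim\epsilon .
\end{equation}
Moreover, for $t>0$ and $h=(h_0,h')\in[0,\infty)\times\R^3$,
\begin{equation}\label{w2}
|w(t+h_0,x+h')-w(t,x)|\lesssim\frac{\epsilon}{t}|h|^{1-\alpha}.
\end{equation}
\end{theorem}
\begin{proof}
Let $a_j$ be the summand in \eqref{besov}. By \eqref{disp},
\begin{equation}\label{free}
|P_jS(t)\phi|+2^{-j}|\nabla_{t,x}P_jS(t)\phi|\lesssim a_j2^{j\alpha}(1+2^jt)^{-1}.
\end{equation}
Since $\alpha<1$, summing in $j$ gives $\|S(t)\phi\|_*\lesssim\epsilon$.

Write $\|\varphi\|_{\Sigma^q}=\sup_{\rho>0}\operatorname{ess\,sup}_x\|\varphi\|_{L^q(\partial B(x,\rho))}$. We have the trace inequalities
\begin{equation}\label{trace}
\|\varphi\|_{\Sigma^{p-1}}\lesssim\|\varphi\|_{\dot H^{s_c}},\qquad\|\varphi\|_{\Sigma^2}\lesssim\sum_j2^{j/2}\|P_j\varphi\|_{L^2}.
\end{equation}
The first is invariant under scaling and translation, and on the unit sphere it is the trace theorem followed by the embedding $H^{1-\alpha}(S^2)\subset L^{p-1}(S^2)$. For the second, integrating along outgoing rays gives $\|\varphi\|_{\Sigma^2}^2\le2\|\varphi\|_{L^2}\|\nabla\varphi\|_{L^2}$, which we apply to each $P_j\varphi$.

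Kirchhoff's formula $S(t)(0,\varphi)(x)=\frac1{4\pi t}\int_{\partial B(x,t)}\varphi\,d\sigma$ bounds $\|S(t)(0,\varphi)\|_{L^\infty}$ both by $t^{-1}\|\varphi\|_{\Sigma^1}$ and by $t\|\varphi\|_{L^\infty}$. Hence
\begin{equation}\label{kirch}
\|DN(t)\|_{L^\infty}\lesssim\frac1t\int_0^{t/2}\|N(s)\|_{\Sigma^1}\,ds+t\int_{t/2}^t\|N(s)\|_{L^\infty}\,ds .
\end{equation}

\emph{Proof of \eqref{w1}.} The set $\{\|w\|_X+\|w\|_*\le C\epsilon\}$ is closed in $X$ by Fatou's lemma. For $w$ in this set, put $m(s)=\|w(s)\|_{L^\infty}$. By \eqref{trace} and $\alpha(p-1)=2$,
\begin{equation}\label{Fw}
\|F(w(s))\|_{\Sigma^1}+s^2\|F(w(s))\|_{L^\infty}\lesssim(C\epsilon)^{p-1}m(s).
\end{equation}
So \eqref{kirch} gives $\|DF(w)(t)\|_{L^\infty}\lesssim(C\epsilon)^{p-1}\frac1t\int_0^tm(s)\,ds$. Since $\alpha<1$, averaging preserves the bound $t^{-\alpha}$ up to a constant, and it is bounded on $L^{1/\alpha}$ by Hardy's inequality. Thus $\|DF(w)\|_*\lesssim(C\epsilon)^p$. Together with \eqref{XY}, this shows that for $C$ large and $\epsilon$ small, $w\mapsto S(t)\phi-DF(w)$ maps the set to itself and is a contraction in $X$.

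\emph{Proof of \eqref{w2}.} Let $z=w(\cdot+h)-w$ and $N=F(w+z)-F(w)$. Duhamel's formula gives
\begin{equation}\label{zeq}
z(t)=\big[S(t+h_0)\phi(\cdot+h')-S(t)\phi\big]-\int_0^{h_0}S(t+h_0-s)\big(0,F(w(s,\cdot+h'))\big)\,ds-DN(t).
\end{equation}
We will use twice the elementary bound
\begin{equation}\label{sum}
\sum_j2^{-j(1-\alpha)}\min(1,2^j|h|)\lesssim|h|^{1-\alpha}.
\end{equation}
By \eqref{free} and \eqref{sum}, the first term of \eqref{zeq} is $O(\epsilon|h|^{1-\alpha}/t)$. So is the second, since Kirchhoff's formula and \eqref{Fw} bound it by a multiple of $t^{-1}\int_0^{h_0}m(s)\,ds$.

For the third term, the bound on $\|w[s]\|_{\cH}$ gives $\|P_jz(s)\|_{L^2}\lesssim\epsilon2^{-js_c}\min(1,2^j|h|)$. Since $s_c-\frac12=1-\alpha$, \eqref{trace} and \eqref{sum} give $\|z(s)\|_{\Sigma^2}\lesssim\epsilon|h|^{1-\alpha}$. Now $|N|\lesssim W^{2/\alpha}|z|$ with $W=|w|+|w(\cdot+h)|$. By the Cauchy--Schwarz inequality, \eqref{trace} and \eqref{w1},
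\[
\int_0^\infty\|N(s)\|_{\Sigma^1}\,ds\lesssim\int_0^\infty\|W(s)\|_{L^\infty}^{1/\alpha}\|W(s)\|_{\Sigma^{p-1}}^{1/\alpha}\|z(s)\|_{\Sigma^2}\,ds\lesssim\epsilon^p|h|^{1-\alpha}.
\]
Also $\|N(s)\|_{L^\infty}\lesssim\epsilon^{p-1}s^{-2}\|z(s)\|_{L^\infty}$. Therefore, by \eqref{kirch},
\[
t\|z(t)\|_{L^\infty}\lesssim\epsilon|h|^{1-\alpha}+\epsilon^{p-1}\sup_{0<s\le t}s\|z(s)\|_{L^\infty}.
\]
The supremum is finite by \eqref{w1}, so it can be absorbed. Thus $w$ has a continuous representative for $t>0$, which satisfies \eqref{w2}.
\end{proof}

\section{Proof of global existence}
Pairs of $C_0^\infty$ functions are dense in $\cB$. Indeed, finite Littlewood--Paley sums are dense, they lie in $W^{3,1}$, and $W^{3,1}$ embeds in $B^s_{1,1}$ for $0<s<3$. Given $\phi\in\cB$, we may therefore write
\[
\phi=v[0]+w[0],\qquad v[0]\in C_0^\infty(B(0,R))^2,\qquad\|w[0]\|_{\cB}\le\epsilon .
\]
The small constant $\epsilon$ will depend only on $p$, while $R$ depends on $\phi$. Let $w$ be the solution given by Theorem \ref{t:small}. We solve \eqref{veq} for $t\ge0$ in the norm
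\[
\|v\|_{Z}=\|v[\cdot]\|_{C_t(\dot H^1\times L^2)}+\|v\|_{L_t^{2p/(p-3)}L_x^{2p}}.
\]

\begin{lemma}\label{l:loc}
Let $\kappa=\frac{2(p-1)}{5-p}$, $t_0\ge0$ and $\Lambda\ge1$. For data with $\|v[t_0]\|_{\dot H^1\times L^2}\le\Lambda$, equation \eqref{veq} has a unique solution in $Z(J)$, where $J=[t_0,t_0+c\Lambda^{-\kappa}]$ and $0<c=c(p)\le 1$. It satisfies $\|v\|_{Z(J)}+\|\Box v\|_{L^1_tL^2_x}\lesssim\Lambda$.
\end{lemma}
\begin{proof}
By \eqref{w1} and the embedding $\dot H^{s_c}\subset L^{3/\alpha}$,
\[
\||w|^{p-1}\|_{L^1_tL^3_x}\le\|w\|_{L^{1/\alpha}_tL^\infty_x}^{1/\alpha}\|w\|_{L^\infty_tL^{3/\alpha}_x}^{1/\alpha}\lesssim\epsilon^{p-1}.
\]
H\"older's inequality and $\dot H^1\subset L^6$ then give
\[
\|F(v+w)-F(\tilde v+w)\|_{L^1_tL^2_x}\lesssim\Big(\epsilon^{p-1}+|J|^{\frac{5-p}2}(\|v\|_Z+\|\tilde v\|_Z)^{p-1}\Big)\|v-\tilde v\|_Z .
\]
Apply \eqref{str} with $s=1$ and the contraction mapping principle.
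\end{proof}

Let $[0,T)$ be the maximal interval of existence of $v$. The nonlinearity in \eqref{veq} vanishes where $v$ does, so the Picard iterates, and hence $v$, are supported in $|x|\le t+R$. Since $L^2$ functions supported in a fixed ball embed in $\dot H^{s_c-1}$, \eqref{str} shows that $v\in X(J)$ for compact $J\subset[0,T)$. Thus $u=v+w$ solves \eqref{nlw} on $[0,T)$.

The next lemma replaces the nonlinearity in \eqref{veq} by one with a differentiable potential.

\begin{lemma}\label{l:G}
There is a $C^1$ function $G(t,x,\lambda)$ on $(0,\infty)\times\R^3\times\R$ such that, with $g=\partial_\lambda G$,
\begin{gather}
G\sim|\lambda|^{p+1},\qquad|g|\lesssim|\lambda|^p,\qquad\lambda g\ge4G,\label{G1}\\
|\nabla_{t,x}G|\lesssim\frac\epsilon t|\lambda|^{p+1},\label{G2}\\
|F(\lambda+w)-F(w)-g|\lesssim\frac\epsilon t|\lambda|^{\frac{p+1}2}+\frac\epsilon{t^2}|\lambda| .\label{G3}
\end{gather}
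\end{lemma}
\begin{proof}
Fix $\eta\in C_0^\infty((1,2)\times\R^3)$ with integral one. For $\lambda\ne0$, let $\ell=|\lambda|^{-1/\alpha}$ and
\[
w_\lambda(t,x)=\int w\big((t,x)+\ell h\big)\eta(h)\,dh .
\]
This involves $w$ only at times later than $\ell$, so $|w_\lambda|\lesssim\epsilon\ell^{-\alpha}$ by \eqref{w1}. By \eqref{w2} and $\int\nabla\eta=0$, we also have $|w-w_\lambda|+\ell|\nabla_{t,x}w_\lambda|\lesssim\epsilon\ell^{1-\alpha}/t$. In terms of $\lambda$, these bounds read
\begin{equation}\label{moll}
|w_\lambda|\lesssim\epsilon|\lambda|,\qquad|\nabla_{t,x}w_\lambda|\lesssim\frac\epsilon t|\lambda|,\qquad|w-w_\lambda|\lesssim\frac\epsilon t|\lambda|^{\frac{3-p}2}.
\end{equation}
Define $g(t,x,0)=0$ and
\[
g(t,x,\lambda)=F(\lambda)+F'(\lambda)w_\lambda(t,x),\qquad G(t,x,\lambda)=\int_0^\lambda g(t,x,\mu)\,d\mu .
\]
The first bound in \eqref{moll} gives $g=(1+O(\epsilon))F(\lambda)$ and $G=(1+O(\epsilon))\frac{|\lambda|^{p+1}}{p+1}$. Since $p+1>4$, \eqref{G1} holds for small $\epsilon$. The second bound gives \eqref{G2} and shows that $G$ is $C^1$.

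For \eqref{G3}, observe that
\[
|F(\lambda+w)-F(w)-F(\lambda)-F'(\lambda)w|\lesssim|w|^{\frac{p-1}2}|\lambda|^{\frac{p+1}2}+|w|^{p-1}|\lambda| .
\]
Indeed, when $|w|\le|\lambda|$ the left side is $O(|\lambda|^{p-2}w^2)$ by Taylor's theorem, and $\frac{p-1}2\le2$. When $|\lambda|\le|w|$ it is $O(|w|^{p-1}|\lambda|)$. Now use $|w|^{\frac{p-1}2}\lesssim\epsilon/t$, and estimate $F'(\lambda)(w-w_\lambda)$ by the third bound in \eqref{moll}.
\end{proof}

Write $x=r\omega$ in polar coordinates and put $\tau=t+R+1$, so that $\tau-r\ge1$ on the support of $v$. Let $\psi=rv$, $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$, and
\[
K=\tfrac12(\tau+r)^2L+\tfrac12(\tau-r)^2\underline L=(\tau^2+r^2)\partial_t+2\tau x\cdot\nabla,\qquad\cM v=r^{-1}K\psi=Kv+2\tau v .
\]
The linear conformal energy and our modified conformal energy are
\begin{align*}
\cE_0(t)&=\int_{S^2}\int_0^\infty\Big(\frac{(\tau+r)^2}4(L\psi)^2+\frac{(\tau-r)^2}4(\underline L\psi)^2+\frac{\tau^2+r^2}{2r^2}|\nabla_\omega\psi|^2\Big)\,dr\,d\omega,\\
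\cE(t)&=\cE_0(t)+\int(\tau^2+r^2)\,G(t,x,v(t,x))\,dx .
\end{align*}
We claim that, with a constant independent of $R$,
\begin{equation}\label{coer}
\|v\|_{L^2}^2+\|\nabla_{t,x}v\|_{L^2}^2+\tau^{-2}\|\cM v\|_{L^2}^2+\tau^2\|v\|_{L^{p+1}}^{p+1}\lesssim\cE .
\end{equation}
The last two terms are bounded directly from the definitions and \eqref{G1}. For the first two, the integrand of $\cE_0$ is at least $\frac12(\tau-r)^2(\psi_t^2+\psi_r^2)+\frac12r^{-2}|\nabla_\omega\psi|^2$. Integration by parts gives $\int\psi_r^2\,dr=\int v_r^2r^2\,dr$, which bounds $\nabla_{t,x}v$. It also gives $\int\psi^2dr=2\int(\tau-r)\psi\psi_r\,dr$, so $\int\psi^2dr\le4\int(\tau-r)^2\psi_r^2\,dr$, which bounds $v$.

\begin{theorem}\label{t:growth}
We have $T=\infty$, and $\cE(t)\lesssim_\phi t^{C_0\epsilon}$ for $t\ge1$, where $C_0$ depends only on $p$.
\end{theorem}
\begin{proof}
For $0<t<T$ we have the identity
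\begin{equation}\label{id}
\frac{d\cE}{dt}=\int(\Box v+g)\,\cM v\,dx+\int KG\,dx-2\tau\int(vg-4G)\,dx .
\end{equation}
Here $g$, $G$ and $KG$ are evaluated at $(t,x,v(t,x))$, and in $KG$ the derivative is taken with $\lambda$ fixed.

To check \eqref{id}, which does not use the equation, suppose first that $v$ is smooth in $x$. Since $r\Box v=L\underline L\psi-r^{-2}\Delta_\omega\psi$, the function $r^2\,\Box v\,\cM v$ has the same integral over $S^2$ as
\[
\underline L\Big[\frac{(\tau+r)^2}4(L\psi)^2\Big]+L\Big[\frac{(\tau-r)^2}4(\underline L\psi)^2\Big]+\partial_t\Big[\frac{\tau^2+r^2}{2r^2}|\nabla_\omega\psi|^2\Big]+\partial_r\Big[\frac\tau r|\nabla_\omega\psi|^2\Big].
\]
Integrate in $r$. The boundary term at $r=0$ is $\tau^2\psi_t\psi_r=0$, so $\cE_0'=\int\Box v\,\cM v\,dx$. Next, $g\,Kv=K[G(t,x,v(t,x))]-KG$ by the chain rule, and $K$ has spacetime divergence $8\tau$. Hence
\[
\int g\,\cM v\,dx=\frac d{dt}\int(\tau^2+r^2)G\,dx-\int KG\,dx+2\tau\int(vg-4G)\,dx .
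\]
Adding the two identities gives \eqref{id}. For general $v$, mollify in $x$. On compact subintervals of $(0,T)$, the mollifications of $v$ converge in $Z$ and those of $\Box v$ converge in $L^1_tL^2_x$, with bounded supports. By Hardy's inequality, \eqref{G1} and \eqref{G2}, each term in the time integrated form of \eqref{id} passes to the limit.

The last term of \eqref{id} is nonpositive by \eqref{G1}. By \eqref{G2} and \eqref{coer}, the second is $O(\epsilon\cE/t)$. By \eqref{veq}, \eqref{G3} and \eqref{coer}, the first is at most
\[
\|\Box v+g\|_{L^2}\|\cM v\|_{L^2}\lesssim\Big(\frac\epsilon{t\tau}+\frac\epsilon{t^2}\Big)\cE^{1/2}\cdot\tau\cE^{1/2}.
\]
Altogether,
\begin{equation}\label{ode}
\frac{d\cE}{dt}\le C_0\epsilon\Big(\frac1t+\frac{R+1}{t^2}\Big)\cE .
\end{equation}
Fix $0<t_0<\min(1,T)$. Gronwall's inequality gives $\cE(t)\le\cE(t_0)e^{C_0\epsilon(R+1)/t_0}(t/t_0)^{C_0\epsilon}$ on $[t_0,T)$. By \eqref{coer} and Lemma \ref{l:loc}, $T=\infty$.
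\end{proof}

\section{Proof of scattering}
Let $n\ge1$ be an integer. By Theorem \ref{t:growth} and \eqref{coer}, there is $1\le\Lambda\lesssim_\phi n^{C_0\epsilon/2}$ such that on $[n,n+1]$,
\[
\|v[t]\|_{\dot H^1\times L^2}\le\Lambda,\qquad\int|v|^{p+1}dx\le n^{-2}\Lambda^2 .
\]
Applying Lemma \ref{l:loc} on $O(\Lambda^\kappa)$ intervals gives $\int_n^{n+1}\|v\|_{L^{2p}}^p\,dt\lesssim\Lambda^{\kappa+p}$. Now $2(p-1)=\alpha(p+1)+(1-\alpha)2p$ and $1-\alpha<\frac12$, so by H\"older's inequality,
\[
\int|v|^{2(p-1)}dx\le\Big(\int|v|^{p+1}dx\Big)^\alpha\Big(\int|v|^{2p}dx\Big)^{1-\alpha}\le n^{-2\alpha}\Lambda^2\big(1+\|v\|_{L^{2p}}^p\big).
\]
Therefore
\begin{equation}\label{unit}
\int_n^{n+1}\!\!\int|v|^{2(p-1)}\,dx\,dt\lesssim_\phi n^{-2\alpha+C_1\epsilon},\qquad C_1=\tfrac12C_0(\kappa+p+2).
\end{equation}
Since $2\alpha>1$ and $C_1$ depends only on $p$, we can fix $\epsilon=\epsilon(p)$ so that \eqref{unit} is summable in $n$. Together with $v\in X([0,1])$ and \eqref{w1}, this gives $u\in L^{2(p-1)}([0,\infty)\times\R^3)$. By time reversal and Lemma \ref{l:stab}(a),
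\begin{equation}\label{qual}
u\in X(\R)\qquad\text{for every }\phi\in\cB .
\end{equation}
By Remark \ref{r:wp}, this proves all of Theorem \ref{t:main} except the uniformity in \eqref{main}.

\section{Compactness argument}
Let $f(p,A)$ be the supremum of $\|u\|_{L^{2(p-1)}(\R\times\R^3)}$ over solutions with $\|u[0]\|_{\cB}\le A$, and let $A_*=\sup\{A:f(p,A)<\infty\}$. Suppose that $A_*<\infty$. Then there are solutions $u^n$, with data $\phi^n$, such that
\begin{equation}\label{bad}
\limsup_{n\to\infty}\|\phi^n\|_{\cB}\le A_*,\qquad\|u^n\|_{L^{2(p-1)}(\R\times\R^3)}\to\infty .
\end{equation}

\noindent\textbf{Step 1: a nonzero weak limit.} By Lemma \ref{l:stab}(b) with $\tilde u=0$, $\|\phi^n\|_{\cH}$ is bounded below for large $n$. The inequality $\|\varphi\|_{L^2}^2\le\|\varphi\|_{L^1}\|\varphi\|_{L^\infty}$ gives
\[
\|\phi^n\|_{\cH}^2\lesssim\|\phi^n\|_{\cB}\,\sup_j\Big(2^{-j\alpha}\|P_j\phi_0^n\|_{L^\infty}+2^{-j(\alpha+1)}\|P_j\phi^n_1\|_{L^\infty}\Big).
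\]
Dyadic rescalings and spatial translations preserve \eqref{bad}, so we may assume that $|P_0\phi^n_0(0)|+|P_0\phi^n_1(0)|$ is bounded below. Pass to a subsequence with $\phi^n\rightharpoonup\phi$ in $\cH$. Then $P_j\phi^n\to P_j\phi$ pointwise for each $j$. So $\phi\ne0$, and $\phi\in\cB$ by Fatou's lemma.

The norm \eqref{besov} is a weighted $L^1$ norm in $(j,x)$. Since $\big||a|-|a-b|\big|\le|b|$, dominated convergence gives $\|\phi^n\|_{\cB}-\|\phi^n-\phi\|_{\cB}\to\|\phi\|_{\cB}$. Hence
\[
\limsup_{n\to\infty}\|\phi^n-\phi\|_{\cB}<A_* .
\]
Let $U$ and $y^n$ solve \eqref{nlw} with data $\phi$ and $\phi^n-\phi$. By \eqref{qual}, $U\in X(\R)$. By the definition of $A_*$ and Lemma \ref{l:stab}(a), $y^n$ is bounded in $X(\R)$.\medskip

\noindent\textbf{Step 2: $y^n\to0$ almost everywhere along a subsequence.} We have $\|P_{>j}y^n\|_{L^\infty_tL^2_x}=O(2^{-js_c})$ uniformly in $n$. For fixed $j$, Bernstein's inequality shows that $P_{\le j}y^n$ is bounded in $W^{1,\infty}(\R^{1+3})$. By the Arzel\`a--Ascoli theorem, a subsequence of $y^n$ converges in $L^2_{loc}$ and almost everywhere to some $y$.

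The sequence $F(y^n)$ is bounded in the reflexive space $Y$ and converges almost everywhere, so $F(y^n)\rightharpoonup F(y)$ in $Y$. Bounded linear maps preserve weak convergence, so we may pass to the limit in $y^n=S(t)(\phi^n-\phi)-DF(y^n)$ to get $y=-DF(y)$. Thus $y\in X(\R)$ solves \eqref{nlw} with zero data, and $y=0$ by Lemma \ref{l:stab}(a).\medskip

\noindent\textbf{Step 3: superposition.} The function $\tilde u^n=U+y^n$ has data $\phi^n$, is bounded in $X(\R)$, and satisfies
\[
\Box\tilde u^n+F(\tilde u^n)=e_n,\qquad e_n=F(U+y^n)-F(U)-F(y^n).
\]
By Step 2, $e_n\to0$ almost everywhere. For each $\delta>0$, Young's inequality gives $|e_n|\le\delta|y^n|^p+C_\delta|U|^p$. Since $|U|^p\in Y$, dominated convergence shows that $(|e_n|-\delta|y^n|^p)_+\to0$ in $Y$. Therefore $\limsup\|e_n\|_Y\le\delta\sup_n\|y^n\|_X^p$, and as $\delta$ is arbitrary, $\|e_n\|_Y\to0$.

Lemma \ref{l:stab}(b) now shows that $u^n$ is bounded in $X(\R)$, which contradicts \eqref{bad}. Hence $A_*=\infty$, and the proof of Theorem \ref{t:main} is complete. \qed

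\end{document}
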